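\documentclass[aps,pra,twocolumn,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Anti-parity-time symmetry and critical damping of arbitrary order in a passive resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A resonator with viscous friction has a hidden anti-parity-time (anti-$\mathcal{PT}$) symmetry, and its critical damping is a second-order exceptional point (EP).
Reservoir memory can raise the order of an EP, which leads to the question of what passivity allows for a resonator of given frequency $\omega$.
Here we answer it for all passive linear reservoirs with a finite number $N-2$ of memory variables.
An anti-$\mathcal{PT}$-symmetric set of $N$ decaying eigenvalues is attainable if and only if the angles subtended at them by the segment $[-\omega,\omega]$ have a sum between $\pi$ and $(N-1)\pi$.
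Hence the relaxation rate never exceeds $\omega\cot[\pi/(2N)]$.
Exactly one memory kernel reaches this limit, and it places the resonator at an EP of order $N$.
The optimal rate grows linearly with $N$, whereas the known critically damped chain gives $\omega\sqrt{2N-3}$.
We prove that the optimal relaxation is monotonic for every $N$, and that for $N\to\infty$ it ends after half a period.
We also give an optomechanical scheme that reaches these EPs and shows an $N$th-root splitting under optical scattering loss.
\end{abstract}

\maketitle

\section{Introduction}

Critical damping has three familiar properties. The two eigenmodes of the resonator coalesce, the relaxation is the fastest that viscous friction allows, and the displacement returns to zero without overshoot.
Xu, Liao, Jing, and Kuang~\cite{Xu} connected this state with anti-parity-time (anti-$\mathcal{PT}$) symmetry~\cite{Ge,Peng,Choi}.
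They showed that the $2\times2$ dynamical matrix of a viscously damped resonator has this symmetry, that over- and under-damping are its unbroken and broken phases, and that the second-order exceptional point (EP) between them can be reached with an optical spring.
Their reservoir has no memory.

Memory enlarges the dynamical matrix and can raise the order of an EP~\cite{Lin}.
Non-Markovian EPs have been studied in optomechanics~\cite{Ghosh}, and EPs of high order have been designed in waveguide quantum electrodynamics~\cite{Longhi}.
For number-conserving models, Holst \emph{et al.}~\cite{Holst} found faster relaxation near higher-order EPs, and showed that such EPs need not mark the onset of revivals.
Wiersig~\cite{Wiersig} obtained the sharp bound on the response strength of a passive EP with a given decay rate.

Related results come from vibration theory and Langevin sampling.
Veseli\'c~\cite{Veselic} showed that one dashpot can produce any stable spectrum of a vibrating system if all the undamped frequencies may be chosen freely.
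At fixed resonator frequency $\omega$, the fastest rate that we know of in the literature is $\omega\sqrt{2N-3}$. It was obtained by Sterling \emph{et al.}~\cite{Sterling} for a chain of $N$ variables damped at its far end and tuned to an EP of order $N$ (see also Ref.~\cite{Brigati} for $N=3$).
Their optimality theorem compares chains with the same total damping.
These works do not determine which spectra, or which rates, an arbitrary passive reservoir can give to a prescribed resonator.

In this work, we show that \emph{anti-$\mathcal{PT}$ symmetry and a two-sided bound on one sum of angles are the only constraints on the spectrum of a passively damped resonator}.
We then prove that \emph{all three properties of critical damping hold together at every order $N$, for exactly one memory kernel}.
Its rate $\omega\cot[\pi/(2N)]$ exceeds that of the chain for all $N\geq4$ and cannot be improved.
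The symmetry, the critical point, and the single-well sensor of Ref.~\cite{Xu} are recovered at $N=2$.
The proofs are given in the appendices.

\section{Anti-$\mathcal{PT}$ symmetry with memory}\label{sec:sym}

Let $X$ and $P$ be the dimensionless position and momentum of a resonator with mass $M$ and static spring constant $M\omega^2$, where $\omega>0$.
The reservoir has $N-2\geq0$ real memory variables $z$, driven by the velocity of the resonator.
We scale $y=(\langle X\rangle,\langle P\rangle,z)^T$ so that the stored energy is proportional to $|y|^2$. Then $dy/dt=Gy$, with
\begin{equation}\label{G}
G=\begin{pmatrix}0&\omega&0\\-\omega&-\gamma_0&-\kappa_1^T\\0&\kappa_2&F\end{pmatrix},
\qquad G+G^T\leq0 .
\end{equation}
The inequality expresses passivity: the energy never grows.
Apart from it, the number $\gamma_0$, the vectors $\kappa_{1,2}$, and the matrix $F$ are real and arbitrary.

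Eliminating $z$ gives the Laplace transforms of the memory kernel and of the impulse response,
\begin{align}
\hat\gamma(s)&=\gamma_0+\kappa_1^T(s-F)^{-1}\kappa_2\equiv U(s)/V(s),\\
\hat\chi(s)&=[s^2+s\hat\gamma(s)+\omega^2]^{-1}=V(s)/D(s).
\end{align}
Here $V=\det(s-F)$, the polynomial $U$ has degree at most $N-2$, and
\begin{equation}\label{D}
D(s)=\det(s-G)=(s^2+\omega^2)V(s)+sU(s).
\end{equation}
Passivity makes $\hat\gamma$ positive real, i.e., $\re\hat\gamma\geq0$ for $\re s>0$.
Conversely, by the positive-real lemma, every real rational function with this property that has degree $N-2$ and is finite at infinity arises from Eq.~(\ref{G})~\cite{Anderson}.
Positive-real kernels are also those of quantum oscillator baths~\cite{Ford}. The results below therefore hold for the mean values at any temperature and coupling strength, with no rotating-wave approximation.

In the basis $(\langle b\rangle,\langle b^\dag\rangle,z)^T$, with $b=(X+iP)/\sqrt2$, the dynamical matrix $iG$ becomes
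\begin{equation}\label{H}
H=\begin{pmatrix}
\omega-\frac{i\gamma_0}{2}&\frac{i\gamma_0}{2}&\frac{\kappa_1^T}{\sqrt2}\\[3pt]
\frac{i\gamma_0}{2}&-\omega-\frac{i\gamma_0}{2}&-\frac{\kappa_1^T}{\sqrt2}\\[3pt]
\frac{\kappa_2}{\sqrt2}&-\frac{\kappa_2}{\sqrt2}&iF
\end{pmatrix}.
\end{equation}
Its upper left block is the matrix of Ref.~\cite{Xu}.
Let $\mathcal P$ exchange the first two components and let $\mathcal T$ be complex conjugation. Then
\begin{equation}
(\mathcal{PT})H(\mathcal{PT})^{-1}=-H .
\end{equation}
This identity only expresses the reality of $G$, so it survives any memory.
It makes the spectrum symmetric under $\lambda\to-\lambda^*$.
An imaginary eigenvalue has a $\mathcal{PT}$-invariant eigenvector, and the other eigenvalues form symmetry-broken pairs.
We assume throughout that all modes decay, and write $\lambda_j=\omega_j-i\Gamma_j$ with $\Gamma_j>0$.

The symmetry alone does not tell which spectra occur.
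To decide this, let $\theta(\lambda)$ be the angle subtended at $\lambda$ by the segment joining the undamped eigenvalues $\pm\omega$:
\begin{equation}\label{theta}
\cot\theta(\lambda_j)=\frac{\omega_j^2+\Gamma_j^2-\omega^2}{2\omega\Gamma_j},
\qquad 0<\theta<\pi .
\end{equation}
Our first result is the following (see Appendix~\ref{appA}).

\emph{A set of $N$ points in the open lower half-plane, counted with multiplicity, is the spectrum of a passive resonator of frequency $\omega$ if and only if it is symmetric under $\lambda\to-\lambda^*$ and}
\begin{equation}\label{main}
\pi\leq\sum_{j=1}^N\theta(\lambda_j)\leq(N-1)\pi .
\end{equation}
\emph{Each such set can be realized with $G+G^T$ of rank one, and with every $m$-fold eigenvalue an EP of order $m$.}

The lower inequality has a counterpart in an extremal problem for de Branges spaces, solved by Carneiro, Chirre, and Milinovich in their study of $L$-functions~\cite{Carneiro}. Our proof does not use that theory.

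For $N=2$ the two bounds coincide.
They give $|\lambda_\pm|=\omega$ in the broken phase and $\Gamma_+\Gamma_-=\omega^2$ in the unbroken phase, with a single EP at $-i\omega$. This is the full spectrum found in Ref.~\cite{Xu}.
For general $N$, the unbroken phase consists exactly of the rates with
\begin{equation}
\frac{\pi}{2}\leq\sum_{j=1}^N\arctan\frac{\omega}{\Gamma_j}\leq\frac{(N-1)\pi}{2}.
\end{equation}
In particular, an EP of order $N$ can be placed at $\lambda=-i\Gamma$ if and only if
\begin{equation}\label{window}
\tan\frac{\pi}{2N}\leq\frac{\Gamma}{\omega}\leq\cot\frac{\pi}{2N}.
\end{equation}

\section{Critical damping of order $N$}\label{sec:crit}

For $N\geq3$, Eq.~(\ref{window}) contains a continuum of EPs, and they do not all behave like critical damping.
For example, take $N=3$, $\Gamma=\omega/\sqrt3$, and $\hat\gamma=8\Gamma s/(3s+\Gamma)$.
Then $D=(s+\Gamma)^3$, but $\chi(t)=t(1-\Gamma t/3)e^{-\Gamma t}$ changes sign.
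We single out one EP by asking for the fastest relaxation.

By Eq.~(\ref{theta}), $\theta$ decreases strictly with $\Gamma_j$ and with $|\omega_j|$.
With $\Gamma_{\min}=\min_j\Gamma_j$, Eq.~(\ref{main}) thus gives $\pi\leq2N\arctan(\omega/\Gamma_{\min})$, and equality requires $\lambda_j=-i\Gamma_{\min}$ for all $j$.
This proves the bound in our second result. The uniqueness is proved in Appendix~\ref{appB}.

\emph{Every passive resonator obeys}
\begin{equation}\label{limit}
\Gamma_{\min}\leq a\equiv\omega\cot\frac{\pi}{2N}.
\end{equation}
\emph{Equality holds for exactly one memory kernel, and $H$ then has an EP of order $N$ at $-ia$. The kernel is}
\begin{equation}\label{kernel}
\hat\gamma_N(s)=c_1\left[1+\tau s+\sum_{k=2}^{n}\frac{c_ks}{s^2+\nu_k^2}\right]^{-1}.
\end{equation}
Here $n=\lfloor N/2\rfloor$, $\tau=0$ for even $N$, $\tau=1/(Na)$ for odd $N$, and
\begin{equation}\label{par}
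\nu_k=a\tan\frac{(2k-1)\pi}{2N},\qquad c_k=\frac{2(a^2+\nu_k^2)}{Na}.
\end{equation}
Note that $\nu_1=\omega$.

For $N=2$ we recover $\hat\gamma_2=2\omega$.
For $N=3$ we obtain the Drude kernel $8\omega^2/(s+3\sqrt3\,\omega)$, which coincides with the chain of Ref.~\cite{Sterling}.
The first case that goes beyond the chain is
\begin{equation}
\hat\gamma_4(s)=\frac{\sqrt2\,\omega\,(s^2+\nu_2^2)}{s^2+(4+3\sqrt2)\,\omega s+\nu_2^2},
\end{equation}
with $\nu_2=(3+2\sqrt2)\omega$. Its rate is $(1+\sqrt2)\omega$, compared with $\sqrt5\,\omega$.
The improvement is strict for all $N\geq4$, since then $\cot^2[\pi/(2N)]>(2N/\pi)^2-1>2N-3$.
The ratio of the two rates grows as $\sqrt{2N}/\pi$.

It remains to establish the absence of overshoot.
Release the resonator with $\langle P(0)\rangle=0$ and $z(0)=0$, and let $C(t)=\langle X(t)\rangle/\langle X(0)\rangle$.
Its transform is $(1-\omega^2\hat\chi)/s$, so that $dC/dt=-\omega^2\chi(t)$.
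At the EP, $\chi(t)$ is $e^{-at}$ times a polynomial of degree $N-1$, whose sign is not fixed by the symmetry.
Our third result settles this sign (see Appendix~\ref{appC}).

\emph{For the kernel (\ref{kernel}) and every $N\geq2$, $\chi(t)>0$ at all $t>0$. Hence $C(t)$ decreases strictly from $1$ to $0$. As $N\to\infty$, uniformly in $t$,}
\begin{equation}\label{stop}
C(t)\to
\begin{cases}
\left(1-\dfrac{\omega t}{\pi}\right)\cos\omega t+\dfrac{\sin\omega t}{\pi},&\omega t\leq\pi,\\[6pt]
0,&\omega t\geq\pi .
\end{cases}
\end{equation}

The growth of $a$ with $N$ therefore does not mean instantaneous relaxation. The exponential tail disappears, and the resonator stops after half of its undamped period.
The limit function is Bohman's extremal positive-definite function~\cite{Bohman}.
A related continuum limit, a damped string without spectrum, appears in Ref.~\cite{Veselic}.

Equation~(\ref{limit}) also applies to a structure with $n$ modes and any positive semidefinite viscous damping matrix.
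In energy-normalized modal coordinates, the lowest mode has the form (\ref{G}) with $N=2n$, the other modes acting as its reservoir.
The slowest decay rate is thus at most $\cot[\pi/(4n)]$ times the fundamental frequency, however stiff the other modes are.
The network in the next section attains this bound.

\section{Optomechanical route to the higher-order EPs}\label{sec:om}

The optimal reservoir needs only one dashpot.
Let $x_1$ be the mass-weighted displacement of the resonator, and let $x_2,\dots,x_n$ be those of lossless auxiliary modes. Couple them to a common friction force $f$ by
\begin{subequations}\label{net}
\begin{align}
\ddot x_k+\nu_k^2x_k&=-\sqrt{c_k}\,f,\\
f+\tau\dot f&=\sum_{k=1}^n\sqrt{c_k}\,\dot x_k .
\end{align}
\end{subequations}
The term $\tau\dot f$ describes a spring in series with the dashpot.
Eliminating $f$ and the auxiliary modes yields Eq.~(\ref{kernel}).
For even $N$, this network belongs to the family constructed by Veseli\'c~\cite{Veselic}. Section~\ref{sec:crit} shows that it is optimal among all passive reservoirs of the same order.

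To tune the resonator we adopt the quadratic optomechanical scheme of Ref.~\cite{Xu},
\begin{equation}
H_{\rm OM}=\frac{p^2}{2M}+\left(\frac{M\omega_m^2}{2}+g_0A^\dag A\right)x^2+\hbar\Omega(A^\dag+A).
\end{equation}
Here $\omega_m$ is the bare frequency, $g_0<0$, and the cavity mode $A$ has loss rate $\gamma_c$ and resonant drive $\Omega$.
At the equilibrium $\langle x\rangle=0$, the mean photon number is $4\Omega^2/\gamma_c^2$.
The coupling is quadratic in $x$, so the optical and mechanical deviations decouple in the linearized mean-field equations.
The only effect of the light is to set
\begin{equation}\label{spring}
\omega^2=\omega_m^2\left(1-\frac{\Omega^2}{\Omega_c^2}\right),\qquad
\Omega_c^2=-\frac{M\omega_m^2\gamma_c^2}{8g_0},
\end{equation}
for $\Omega<\Omega_c$.
If the reservoir is built from Eq.~(\ref{par}) for a target frequency $\omega_*<\omega_m$, the EP of order $N$ is reached at
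\begin{equation}
\Omega_{\rm EP}=\Omega_c\left(1-\omega_*^2/\omega_m^2\right)^{1/2}.
\end{equation}
For $N=2$ and viscous damping rate $\gamma_m=2\omega_*$, this is the first EP of Ref.~\cite{Xu}.

Weak intrinsic losses can be compensated.
The network has $N$ parameters, namely $\nu_k^2$, $c_k$, and, for odd $N$, $\tau$.
They are recovered smoothly from the $N$ coefficients of $D$ through the partial fractions in Eq.~(\ref{pf}), so the Jacobian of the map from parameters to coefficients is invertible.
By the implicit function theorem, after sufficiently small friction terms are added to the modes, a small retuning restores $D=(s+a)^N$.
The single Jordan block persists, since a small perturbation cannot lower the rank of $G+a$.
The bound (\ref{limit}) is then approached as the intrinsic losses tend to zero.

\section{Optomechanical sensor of order $N$}

As in Ref.~\cite{Xu}, let a nanoparticle change the optical loss from $\gamma_c$ to $\gamma_c+\gamma_s$.
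At $\Omega=\Omega_{\rm EP}$, Eq.~(\ref{spring}) gives $\omega^2=\omega_*^2+\epsilon$, with
\begin{equation}
\epsilon\simeq2(\omega_m^2-\omega_*^2)\,\gamma_s/\gamma_c .
\end{equation}
The characteristic equation becomes $(s+a)^N+\epsilon V(s)=0$.
Using $V(-a)$ from Eq.~(\ref{Va}), we find
\begin{equation}\label{split}
\lambda_j=-ia+2ia\left[\frac{-\epsilon}{N(a^2+\omega_*^2)}\right]^{1/N}+O(|\epsilon|^{2/N}),
\end{equation}
where $j$ labels the $N$ values of the root.

For $N=2$ and $\omega_*\ll\omega_m$, this reduces to $\re\lambda_\pm\simeq\pm\sqrt2\,\omega_m\sqrt{\gamma_s/\gamma_c}$, the result of Ref.~\cite{Xu}.
For $N\geq3$, the splitting scales as $|\gamma_s/\gamma_c|^{1/N}$.
Moreover, at most two values of the root are real, so the anti-$\mathcal{PT}$ symmetry breaks for either sign of $\gamma_s$.
One EP thus gives a frequency splitting for both signs, whereas the scheme without memory uses two.

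Equation~(\ref{split}) concerns eigenvalues, and we do not infer a gain in signal-to-noise ratio from it~\cite{Langbein,Lau}.
Indeed, $\chi(t)>0$ implies $|\hat\chi(i\nu)|\leq\hat\chi(0)=\omega_*^{-2}$ for real $\nu$.
For $|\epsilon|<\omega_*^2$, the perturbed response $\hat\chi/(1+\epsilon\hat\chi)$ therefore differs from $\hat\chi$ by a relative amount of at most $|\epsilon|/(\omega_*^2-|\epsilon|)$, at every frequency and for every $N$.

\section{Conclusion}

We have determined all decaying anti-$\mathcal{PT}$-symmetric spectra of a resonator coupled to a passive linear reservoir with finitely many memory variables.
The viscous resonator is the case in which the two bounds on the angle sum coincide.
With memory, EPs of maximal order fill a window whose upper end, $\omega\cot[\pi/(2N)]$, is the largest relaxation rate allowed by passivity.
This end is reached by a unique kernel, which needs one dashpot and gives relaxation without overshoot.
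Only linearity, time independence, and passivity enter these conclusions, so they apply equally to electrical and acoustic resonators.
The corresponding classification for several prescribed mode frequencies is left open.

\appendix

\section{The attainable spectra}\label{appA}

In this section, we prove that Eq.~(\ref{main}) is necessary (Appendix~\ref{appA1}) and sufficient (Appendix~\ref{appA2}).
We use the variable $s=-i\lambda$. The spectral symmetry then says that $D$ is real, and the decay of all modes says that its zeros lie in $\re s<0$.

Let $W$ be a real polynomial with positive leading coefficient and zeros $s_j$ in $\re s\leq0$. Define
\begin{equation}
\phi_W(s)=\sum_j\Arg(s-s_j),\qquad\re s\geq0,
\end{equation}
where $\Arg$ is the principal argument.
Away from the zeros, $\phi_W$ is a continuous argument of $W$.
It satisfies $\phi_W(s^*)=-\phi_W(s)$ and vanishes for $s>0$.
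Since $\theta(is_j)=\Arg(i\omega-s_j)-\Arg(-i\omega-s_j)$, we have
\begin{equation}\label{phase}
\sum_j\theta(is_j)=2\phi_W(i\omega)
\end{equation}
whenever $W(i\omega)\neq0$.
For real $\lambda$ it is understood that $\theta=\pi$ if $|\lambda|<\omega$ and $\theta=0$ if $|\lambda|>\omega$.

\subsection{An angle sum rule}\label{appA1}

Since $F+F^T\leq0$, $V$ has no zero in $\re s>0$.
For such $s$, put $\zeta=(s-F)^{-1}\kappa_2$ and $\eta=(0,1,\zeta)^T$.
Then $G\eta=(\omega,-\hat\gamma,s\zeta)^T$, and $\re(\eta^\dag G\eta)\leq0$ gives
\begin{equation}
\re\hat\gamma(s)\geq|\zeta|^2\re s\geq0 .
\end{equation}
Also $D(i\omega)=i\omega U(i\omega)$ is nonzero, so $U(i\omega)\neq0$ and $\hat\gamma\not\equiv0$.
By the minimum principle for harmonic functions, $\re\hat\gamma>0$ throughout $\re s>0$.
Thus $U$ has no zero there, and its leading coefficient is positive.

Equation~(\ref{D}) can be written as
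\begin{equation}\label{ratio}
\frac{D(s)}{sU(s)}=\frac{s+\omega^2/s+\hat\gamma(s)}{\hat\gamma(s)} .
\end{equation}
For $\re s>0$, the numerator and the denominator on the right have positive real parts.
The difference of their principal arguments is therefore continuous, lies in $(-\pi,\pi)$, and vanishes for $s>0$.
It must coincide with
\begin{equation}
\Delta(s)=\phi_D(s)-\Arg s-\phi_U(s),
\end{equation}
which is a continuous argument of the same function and also vanishes for $s>0$.
By continuity, $|\Delta(i\omega)|\leq\pi$.

At $s=i\omega$ the left side of Eq.~(\ref{ratio}) equals $1$, so $\Delta(i\omega)$ is a multiple of $2\pi$. Hence $\Delta(i\omega)=0$.
Denoting the zeros of $U$ by $p_l$ and using Eq.~(\ref{phase}), we obtain
\begin{equation}\label{sumrule}
\sum_{j=1}^N\theta(\lambda_j)=\pi+\sum_l\theta(ip_l).
\end{equation}
The last sum has at most $N-2$ terms, each in $[0,\pi]$. This proves Eq.~(\ref{main}).

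\subsection{Construction of the reservoir}\label{appA2}

Let $D$ be the real monic polynomial of a symmetric set obeying Eq.~(\ref{main}).
The function $\varphi(\nu)=\phi_D(i\nu)$ is odd, has a positive derivative, and runs from $-N\pi/2$ to $N\pi/2$.
Define $\nu_\pm$ by $\varphi(\nu_-)=\pi/2$ and $\varphi(\nu_+)=(N-1)\pi/2$.
By Eq.~(\ref{phase}), the hypothesis is
\begin{equation}\label{range}
\nu_-\leq\omega\leq\nu_+ .
\end{equation}

We first build a passive matrix with characteristic polynomial $D$, by a rank-one construction of the type used in Ref.~\cite{Veselic}.
Split $D=D_0+D_1$, where $D_0$ has the parity of $N$ and $D_1$ has the opposite parity.
At $s=i\nu$, the ratio $D_1/D_0$ equals $i\tan\varphi$ for even $N$ and $-i\cot\varphi$ for odd $N$.
In both cases it has $N$ simple poles $i\mu_k$, placed symmetrically about zero, and it vanishes at infinity. Thus
\begin{equation}\label{foster}
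\frac{D_1(s)}{D_0(s)}=\sum_{k=1}^N\frac{w_k}{s-i\mu_k},\qquad w_k=\frac{1}{\varphi'(\mu_k)}>0 .
\end{equation}

Let $J$ be real and antisymmetric, with one $2\times2$ block of eigenvalues $\pm i\mu_k$ for each $\mu_k>0$, and a $1\times1$ zero block if $N$ is odd.
Let $v$ be a real vector with squared length $2w_k$ in each $2\times2$ block, and with squared length $1/\varphi'(0)$ in the zero block.
Then $v^T(s-J)^{-1}v=D_1/D_0$. The matrix $G=J-vv^T$ is passive, and
\begin{equation}
\det(s-G)=D_0\left[1+v^T(s-J)^{-1}v\right]=D .
\end{equation}
An eigenvector $\eta$ of $G$ with $v^T\eta=0$ would be an eigenvector of $J$ and would not decay.
So every eigenspace is one-dimensional, and every $m$-fold eigenvalue is an EP of order $m$.

We next locate a resonator of frequency $\omega$ inside this system.
Suppose that $e$ is a real unit vector with $v^Te=0$ and $|Je|=\omega$.
In an orthonormal basis beginning with $e$ and $-Je/\omega$, the first row of $G$ is $(0,\omega,0)$ and the first column is $(0,-\omega,0)^T$. This is the form (\ref{G}).
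For $N\geq3$ the unit sphere orthogonal to $v$ is connected, and for $N=2$ we have $\nu_-=\nu_+$.
By Eq.~(\ref{range}) and continuity, it suffices to show that $|Je|$ takes the values $\nu_\pm$ on this sphere.

The plane of each $2\times2$ block contains a unit vector orthogonal to $v$, for which $|Je|=\mu_k$.
This gives $\nu_+$ for all $N$, and $\nu_-$ for even $N$.

For odd $N$, we have $D_1(i\nu_-)=0$ and $D_0(i\nu_-)\neq0$.
Write $(i\nu_--J)^{-1}v=\zeta_1+i\zeta_2$ with real vectors $\zeta_{1,2}$.
Both are orthogonal to $v$, and
\begin{equation}
J\zeta_2=\nu_-\zeta_1,\qquad J\zeta_1=-\nu_-\zeta_2-v .
\end{equation}
The identity $\zeta_1^TJ\zeta_2=-\zeta_2^TJ\zeta_1$ gives $|\zeta_1|=|\zeta_2|$, and this length is nonzero because $v\neq0$.
Then $e=\zeta_2/|\zeta_2|$ has $|Je|=\nu_-$, which completes the construction.

\section{Uniqueness of the fastest kernel}\label{appB}

Equality in Eq.~(\ref{limit}) forces $D=(s+a)^N$, and Appendix~\ref{appA2} shows that this polynomial is attained.
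Here we determine the kernel of any reservoir that attains it.
We use two standard properties of a nonzero rational positive-real function~\cite{Anderson}. Its poles on the imaginary axis are simple and have positive residues, and the degrees of its numerator and denominator differ by at most one.

The angle sum now equals $\pi$, so Eq.~(\ref{sumrule}) gives $\theta(ip_l)=0$ for all $l$.
Every zero of $U$ is therefore imaginary, with modulus greater than $\omega$, and $U$ is an even polynomial.
Let $E$ and $V_e$ be the even parts of $D$ and $V$. Equation~(\ref{D}) gives
\begin{equation}\label{even}
E=(s^2+\omega^2)V_e,\qquad\deg V_e=2n-2 .
\end{equation}

At a zero $p$ of $U$ we have $V(p)\neq0$, because $D(p)\neq0$.
So $p$ is a pole of the positive-real function $V/U$. It follows that $p$ is a simple zero of $U$ and that $V(p)/U'(p)>0$.
Since $U'$ is odd, $U'(p)$ is imaginary, and hence $V_e(p)=\re V(p)=0$.
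Thus $U$ divides $V_e$.

The degree of $U$ is even and at least $\deg V-1=N-3$, so it equals $2n-2$.
Consequently $U=cV_e$ for a constant $c$, and Eqs.~(\ref{D}) and (\ref{even}) yield
\begin{equation}\label{inv}
\frac{1}{\hat\gamma(s)}=\frac{D(s)}{cE(s)}-\frac{s}{s^2+\omega^2}.
\end{equation}

On the imaginary axis, $D/E=1+i\tan\varphi$ with $\varphi(\nu)=N\arctan(\nu/a)$.
The finite poles are $\pm i\nu_k$, with residues $1/\varphi'(\nu_k)=c_k/2$.
At infinity, $D/E=1+\tau s+O(1/s)$. Therefore
\begin{equation}\label{pf}
\frac{D(s)}{E(s)}=1+\tau s+\sum_{k=1}^n\frac{c_ks}{s^2+\nu_k^2}.
\end{equation}
Since $U(i\omega)\neq0$, the poles at $\pm i\omega$ must cancel in Eq.~(\ref{inv}).
This fixes $c=c_1$ and gives Eq.~(\ref{kernel}).

Finally, set $s=-a$ in Eq.~(\ref{D}) and use $E(-a)=(2a)^N/2$. We find
\begin{equation}\label{Va}
V(-a)=\frac{ac_1E(-a)}{(a^2+\omega^2)^2}=\frac{(2a)^N}{N(a^2+\omega^2)}\neq0 .
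\end{equation}
The $(1,2)$ entry $\omega V/D$ of $(s-G)^{-1}$ thus has a pole of order $N$.
Hence $G$ is a single Jordan block in every realization.

\section{Monotonic relaxation at the optimal EP}\label{appC}

In this section, we prove $\chi(t)>0$ for late times (Appendix~\ref{appC1}) and early times (Appendix~\ref{appC2}), show that the two ranges overlap (Appendix~\ref{appC3}), and derive Eq.~(\ref{stop}) (Appendix~\ref{appC4}).
We choose units with $a=1$, so that $\omega=\tan[\pi/(2N)]$.

For $N=2,3,4$, the polynomial $V$ written in the variable $u=s+1$ is
\begin{equation}
1,\qquad u+2,\qquad u^2+\sqrt2\,u+2+\sqrt2,
\end{equation}
respectively.
Then $\hat\chi=V/u^N$ is a positive combination of inverse powers of $u$, so $\chi(t)>0$.

From now on let $N\geq5$, and define
\begin{equation}
B(s)=\left(\frac{1-s}{1+s}\right)^N,\qquad T=\frac{4}{c_1}=\frac{2N}{1+\omega^2}.
\end{equation}
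From $U=c_1E/(s^2+\omega^2)$, $E/D=(1+B)/2$, and Eq.~(\ref{D}), we obtain
\begin{equation}\label{chi}
\hat\chi(s)=\frac{1}{s^2+\omega^2}-\frac{2}{T}\,\frac{s\,[1+B(s)]}{(s^2+\omega^2)^2}.
\end{equation}

\subsection{Late times}\label{appC1}

Expanding $B=(2/u-1)^N$ gives
\begin{equation}
h(t)\equiv\Res_{s=-1}e^{st}B(s)=2(-1)^{N-1}e^{-t}L^{(1)}_{N-1}(2t),
\end{equation}
where $L^{(1)}_{N-1}$ is a Laguerre polynomial. Its $N-1$ zeros are positive and simple~\cite{Szego}.
Let $t_0$ be the largest zero of $h$.

The only pole of $\hat\chi=V/D$ is at $s=-1$, and only the term containing $B$ in Eq.~(\ref{chi}) is singular there.
On a small circle around this pole we may insert
\begin{equation}
\frac{-2\omega s}{(s^2+\omega^2)^2}=\int_0^\infty e^{s\xi}\,\xi\sin\omega\xi\,d\xi .
\end{equation}
Taking the residue of $e^{st}\hat\chi(s)$ then gives
\begin{equation}\label{back}
\chi(t)=\frac{1}{\omega T}\int_0^\infty\xi\,h(t+\xi)\sin\omega\xi\,d\xi .
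\end{equation}

The polynomial $e^th(t)$ has a positive leading coefficient, and all its zeros are real and at most $t_0$.
For $t\geq t_0$, its factorization shows that $\xi h(t+\xi)=e^{-\xi}\sum_{m=1}^N\alpha_m\xi^m$, with $\alpha_m\geq0$ and $\alpha_N>0$.
Since $\arctan\omega=\pi/(2N)$,
\begin{equation}
\int_0^\infty\xi^me^{-\xi}\sin\omega\xi\,d\xi
=\frac{m!\,\sin\frac{(m+1)\pi}{2N}}{(1+\omega^2)^{(m+1)/2}} .
\end{equation}
This is positive for $m\leq N$. Hence $\chi(t)>0$ for $t\geq t_0$.

\subsection{Early times}\label{appC2}

Inverting Eq.~(\ref{chi}) term by term, we get
\begin{align}
\chi(t)&=\left(1-\frac tT\right)\frac{\sin\omega t}{\omega}-\frac2T\,r(t),\\
r(t)&=\frac{1}{2\pi i}\int\frac{s\,e^{st}B(s)}{(s^2+\omega^2)^2}\,ds,
\end{align}
where the contour passes to the right of all poles.

Let $0<t<T$ and $\rho=(2N/t-1)^{1/2}$, so that $\rho>\omega$.
The integrand is $O(|s|^{-3})$ in vertical strips.
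We may therefore deform the contour into the parts $|s|\geq\rho$ of the imaginary axis, joined by the right half of the circle $|s|=\rho$.

On the axis, $|e^{st}B|=1$.
On the half circle, put $q=2\re s/(1+\rho^2)\in[0,1]$. Then
\begin{equation}
|B(s)|=\left(\frac{1-q}{1+q}\right)^{N/2}\leq e^{-Nq}=e^{-t\re s}.
\end{equation}
Thus $|e^{st}B|\leq1$ on the whole contour, and
\begin{align}
2\pi|r|&\leq\int_\rho^\infty\frac{2\nu\,d\nu}{(\nu^2-\omega^2)^2}
+\int_{-\pi/2}^{\pi/2}\frac{\rho^2\,d\psi}{|\rho^2e^{2i\psi}+\omega^2|^2}\nonumber\\
&=\frac{1}{\rho^2-\omega^2}+\frac{\pi\rho^2}{\rho^4-\omega^4}\leq\frac{1+\pi}{\rho^2-\omega^2}.
\end{align}
Using $(1+\pi)/(2\pi)<2/3$ and $\rho^2-\omega^2=2N(T-t)/(tT)$, we arrive at
\begin{equation}\label{err}
\left|\chi(t)-\left(1-\frac tT\right)\frac{\sin\omega t}{\omega}\right|\leq\frac{2t}{3N(T-t)} .
\end{equation}

Now $\omega T=N\sin(\pi/N)<\pi$, and $\sin\beta\geq\beta(1-\beta/\pi)$ for $0\leq\beta\leq\pi$.
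It follows that $\omega^{-1}\sin\omega t\geq t(1-t/T)$, and so
\begin{equation}\label{low}
\chi(t)\geq\frac{t}{T^2(T-t)}\left[(T-t)^3-\frac{2T^2}{3N}\right].
\end{equation}

\subsection{Overlap of the two ranges}\label{appC3}

We must show that $t_0<T$ and that the bracket in Eq.~(\ref{low}) is positive for $t\leq t_0$.
By the Laguerre differential equation, $w(t)=t\,h(t)$ satisfies
\begin{equation}
w''=(1-2N/t)\,w .
\end{equation}
We have $w(t_0)=0$ and $w'(t_0)>0$. Beyond $t_0$, $w$ is positive and tends to zero.

Let $t_1$ be the first zero of $w'$ after $t_0$.
There $w''\leq0$, so $t_1\leq2N$ and $w$ is concave on $[t_0,t_1]$.
In particular, $w(t)\leq w'(t_0)(t-t_0)$ on this interval.
With $\delta=2N-t_0$, we obtain
\begin{align}
w'(t_0)&=\int_{t_0}^{t_1}\frac{2N-t}{t}\,w(t)\,dt\nonumber\\
&\leq\frac{w'(t_0)}{t_0}\int_{t_0}^{2N}(2N-t)(t-t_0)\,dt
=\frac{w'(t_0)\,\delta^3}{6t_0}.
\end{align}
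Hence $\delta^3+6\delta\geq12N\geq60$, which implies $\delta>3.4$.

Furthermore, $2N-T=2N\sin^2[\pi/(2N)]\leq\pi^2/10<1$.
For $t\leq t_0$ we therefore have $T-t>\delta-1>0$, and
\begin{align}
(T-t)^3&>\delta^3(1-1/\delta)^3>0.35\,\delta^3,\\
\frac{2T^2}{3N}\leq\frac{8N}{3}&\leq\frac29\,\delta^3\left(1+\frac{6}{\delta^2}\right)<0.34\,\delta^3 .
\end{align}
Equation~(\ref{low}) now gives $\chi(t)>0$ for $0<t\leq t_0$.
Together with Appendix~\ref{appC1}, this covers all $t>0$.

\subsection{The limit of large order}\label{appC4}

Put $\beta=\omega t$. As $N\to\infty$, we have $\omega T\to\pi$.
By Eq.~(\ref{err}), $\omega\chi\to(1-\beta/\pi)\sin\beta$, uniformly on compact subsets of $[0,\pi)$.
Integrating $dC/d\beta=-\omega\chi$ gives the first line of Eq.~(\ref{stop}) on these subsets.
The limit function tends to zero as $\beta\to\pi$, and each $C$ is positive and decreasing.
The convergence is therefore uniform on the whole half-line, with limit zero for $\beta\geq\pi$.

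\end{document}
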